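\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of hybrid subconvexity]{A short proof of a hybrid subconvexity bound for $GL(3)\times GL(2)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound of Harun, Kumar and Singh for $L(1/2+it,\pi\times f)$ in the $t$ and $GL(2)$ level aspects, and extend it to all squarefree levels. After Voronoi summation, the only arithmetic input is the spacing of Farey fractions. No Poisson summation, character sum estimate or stationary phase expansion is needed.
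\end{abstract}

\maketitle

\section{Introduction}

This note concerns the subconvexity problem for the Rankin--Selberg convolution of a fixed $GL(3)$ form $\pi$ with a $GL(2)$ form $f$. For $f$ fixed, Munshi \cite{Mu} solved it in the $t$-aspect by the delta method, and Lin and Sun \cite{LS} refined his argument to reach the exponent $27/20$. Harun, Kumar and Singh \cite{HKS} then allowed the level of $f$, a product of two primes, to vary with $t$. Our purpose is to prove their theorem more simply, in the following form.

\begin{theorem}\label{main}
Let $\pi$ be a Hecke--Maass cusp form for $SL(3,\mathbb Z)$. Let $f$ be a holomorphic newform of weight $k$, trivial nebentypus and squarefree level $M=M_1M_2$, where $M_2\le M_1$. For $t\in\mathbb R$ put $\ft=1+|t|$ and $\cQ=M^3\ft^6$. Then, for every $\eps>0$,
\[
L(1/2+it,\pi\times f)\ll_{\pi,k,\eps}\cQ^{1/4+\eps}\Big(\frac{M_1}{M_2\ft^2}\Big)^{3/40}.
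\]
\end{theorem}

\begin{remark}
When $M_1$ and $M_2$ are primes this is \cite[Theorem 1]{HKS}. The weight is fixed there too, and we have placed $\eps$ as in the last display of their proof. The case $M=1$ is the bound of Lin and Sun for holomorphic $f$.
\end{remark}

The method of \cite{Mu} has been carried in several other directions. Huang \cite{Hu} made the exponent $27/20$ uniform in $t$ and the spectral parameter of $f$. Kumar, Munshi and Singh \cite{KMS} let the levels of both forms vary. Very recently Han \cite{Han} obtained the exponent $9/7$ in the spectral aspect at level one, by finding more cancellation after Poisson summation. He expects the same exponent in the $t$-aspect. We do not try to improve exponents here.

\medskip
\noindent\textbf{Comment on the method.}
The outline is Munshi's \cite{Mu}: a delta symbol, two Voronoi formulae, and Cauchy's inequality in the dual $GL(3)$ variable. As in \cite{HKS}, we use his conductor lowering device with modulus $M_1$, and our parameter $K$ is theirs. Aggarwal \cite{Ag} noticed that the archimedean conductor lowering needs no auxiliary integral. We let the scale of the delta symbol depend on the first index $r$ of $A(r,n)$, so that the sum over $r$ completes a Ramanujan sum. At level one this device is in Han \cite{Han}, and related uses of the $r$-sum occur in \cite{BK,LNQ}. Working with Dirichlet series in place of Bessel transforms follows Blomer and Khan \cite{BK}.

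Our contribution consists of two further observations.
\begin{enumerate}
\item The dual sum can be bounded by a large sieve inequality that holds for \emph{arbitrary} well-spaced points (Lemma \ref{sieve}). Its proof uses only the classical first and second derivative tests. It replaces the Poisson summation, the character sum estimates, the four counting cases and the three frequency ranges of \cite{HKS}. It also replaces the analysis of a triple oscillatory integral which they quote from \cite{LS}.
\item For every modulus, whatever its common factor with $M$, the arithmetic of the dual sum is a convolution with a kernel of $\ell^1$-norm $O(M^\eps)$ (Lemma \ref{dual}). The large sieve bound is insensitive to such a convolution. So the cases and secondary terms which the level produces in \cite{HKS} do not arise.
\end{enumerate}
We quote only the standard results in Section \ref{prelim} and the approximate functional equation.

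\medskip
\noindent\textbf{Notations.}
We write $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$. The Kloosterman sum is $S(a,b;q)$ and the Ramanujan sum is $\mathfrak r_q(h)=S(h,0;q)$. Implied constants may depend on $\pi$, $k$, $\eps$, on the order $J$ of a derivative, and on the arbitrary large exponents $B,B_1,B_2$. The value of $\eps$ may change from line to line. A quantity is negligible if it is $O(\cQ^{-B})$ for every $B$. Throughout,
\begin{equation}\label{RK}
R=M_2\ft^2/M_1,\qquad K=R^{2/5},\qquad\text{so that}\qquad \cQ^{1/2}=M_1^3R^{3/2},\qquad K\le \ft^{4/5}.
\end{equation}

\section{Sketch of proof}

This section is for orientation only. We must bound a sum $S(N)$ of $N\approx\cQ^{1/2}$ coefficients of the $L$-function. We separate $\pi$ from $f$ with moduli $c\le Q=(NM_1/K)^{1/2}$, which are typically of size $Q$ and divisible by $M_1$. Up to factors of modulus one, the two functional equations give
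\[
S(N)\approx Q^{1/2}\sum_{n\le X}\frac{A(n,1)}{\sqrt n}\sum_{c}\sum_{m\le cY}\frac{\lambda(m)}{\sqrt m}\,
e\Big(\frac{nM_2\overline m}{c}\Big)W\Big(\log\frac{nM_2}{cm}\Big),
\]
with $X=M_1K^2Q$ and $Y=M_2Q\ft^2/N$. Here $W$ is the Fourier transform of a product of gamma factors over an interval of length $K$.

We remove $A(n,1)$ by Cauchy's inequality. Distinct fractions $M_2\overline m/c$ are about $K/N$ apart or more, and each occurs about $Y$ times. Terms with the same fraction are almost orthogonal, by the mean value theorem for Dirichlet polynomials. For two different fractions, the $n$-sum is a geometric series perturbed by a phase of size $K$. By van der Corput's test the perturbation costs only a factor $K^{1/2}$. This leads to
\[
|S(N)|^2/N\ll X+(N/K)K^{1/2}Y\approx N\big(K^{3/2}R^{-3/4}+R^{1/4}K^{-1}\big),
\]
and $K=R^{2/5}$ makes both terms equal to $NR^{-3/20}$.

\section{Preliminaries}\label{prelim}

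\subsection{Delta method}
We need only the divisor switching identity of Duke, Friedlander and Iwaniec \cite{DFI}, with cutoffs as in Leung \cite[Lemma 3.1]{Le}. Fix smooth even functions $u_0,u_1$ supported in $[-1/2,1/2]$, with $u_0(0)=1$, $u_1(0)=0$ and $\int_0^\infty u_1=1$. Put
\[
F(x,y)=u_1(x)u_0(y)-u_0(x)u_1(y).
\]

\begin{lemma}\label{delta}
For $C>0$ and $h\in\mathbb Z$,
\[
\frac1C\sum_{d\ge1,\ d\mid h}F\Big(\frac dC,\frac h{dC}\Big)=(1+E(C))\,\mathbf 1_{h=0},\qquad E(C)\ll\min(1,C^{-1}).
\]
\end{lemma}

\begin{proof}
If $h\ne0$, the involution $d\mapsto|h|/d$ changes the sign of the summand. If $h=0$, the left side is the Riemann sum $C^{-1}\sum_{d\ge1}u_1(d/C)$.
\end{proof}

\subsection{Voronoi formula for $GL(3)$}
Let $A(r,n)$ be the normalized Fourier coefficients of $\pi$. We have
\begin{equation}\label{RS}
\sum_{r^2n\le x}|A(r,n)|^2\ll x^{1+\eps},\qquad \sum_{gn\le x}\frac{|A(n,g)|^2}{gn}\ll x^\eps .
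\end{equation}
The first is the Rankin--Selberg bound. The second follows from it by the relations $A(n,g)=\sum_{d\mid(n,g)}\mu(d)A(n/d,1)A(1,g/d)$ and $A(n,1)=\overline{A(1,n)}$; see \cite{Go}. The Langlands parameters of $\pi$ satisfy $\alpha_1+\alpha_2+\alpha_3=0$ and $|\Re\alpha_j|<1/2$. For $\kappa\in\{0,1\}$ put
\[
\gamma_\kappa(s)=\pi^{3s-3/2}\prod_{j=1}^3\frac{\Gamma((1-s+\alpha_j+\kappa)/2)}{\Gamma((s-\alpha_j+\kappa)/2)},
\qquad \gamma_\pm=\tfrac12(\gamma_0\mp i\gamma_1).
\]

\begin{lemma}\label{vor3}
Let $r,q\ge1$ and $(a,q)=1$. The series $\sum_nA(r,n)e(an/q)n^{-s}$ extends to an entire function of polynomial growth in vertical strips. For $\Re s<0$ it equals
\[
q(q^3r)^{-s}\sum_\pm\gamma_\pm(s)\sum_{g\mid qr}\sum_{n\ge1}\frac{A(n,g)}{g^{1-2s}n^{1-s}}S(r\overline a,\pm n;qr/g).
\]
\end{lemma}

\begin{proof}
This is \cite[Theorem 1.18]{MS}, written for Dirichlet series as in \cite[Section 4]{BK}.
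\end{proof}

\subsection{Voronoi formula for $GL(2)$}
Let $\lambda(m)$ be the normalized Hecke eigenvalues of $f$, so that $\lambda(m)\ll m^\eps$ by Deligne's bound. Put
\[
\gamma_f(w)=(2\pi)^{2w-1}\,\Gamma\big(\tfrac{k+1}2-w\big)\big/\Gamma\big(\tfrac{k-1}2+w\big).
\]

\begin{lemma}\label{vor2}
Let $(a,q)=1$ and $D=M/(M,q)$. The series $\sum_m\lambda(m)e(-am/q)m^{-w}$ extends to an entire function of polynomial growth in vertical strips. For $\Re w<0$ it equals
\[
\eta_D\,(q^2D)^{1/2-w}\gamma_f(w)\sum_{m\ge1}\frac{\lambda(m)}{m^{1-w}}\,e\Big(\frac{m\overline{aD}}q\Big),
\]
where $\eta_D$ has modulus one and depends only on $f$ and $D$.
\end{lemma}

\begin{proof}
See \cite[Appendix A]{KMV}.
\end{proof}

The functions $\gamma_\pm(s)$ and $\gamma_f(s)$ are holomorphic for $\Re s\le1/2$. In any vertical strip in this half-plane, Stirling's formula gives
\begin{equation}\label{size}
\gamma_\pm(s)\ll(1+|s|)^{3/2-3\Re s},\qquad \gamma_f(s)\ll(1+|s|)^{1-2\Re s}.
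\end{equation}
For real $\tau$ with $|\tau|\ge1/2$ it also gives
\begin{equation}\label{stirling}
\gamma_\pm(\tfrac12+i\tau)=\Big(\frac{|\tau|}{2\pi e}\Big)^{-3i\tau}U_\pm(\tau),\qquad
\gamma_f(\tfrac12+i\tau)=\Big(\frac{|\tau|}{2\pi e}\Big)^{-2i\tau}U_f(\tau),
\end{equation}
where the $J$-th derivatives of $U_\pm$ and $U_f$ are $O(|\tau|^{-J})$ for all $J\ge 0$.

\subsection{Exponential sums and integrals}

\begin{lemma}\label{classical}
Let $\phi$ be real and smooth on an interval $\mathcal I$, and let $\Lambda>0$.
\begin{itemize}
\item[(a)] If $|\phi''|\ge\Lambda$, then $\int_{\mathcal I}e^{i\phi}\ll\Lambda^{-1/2}$.
\item[(b)] If $\phi'$ is monotone and $\|\phi'\|\ge\Lambda$, then $\sum_{n\in\mathcal I}e(\phi(n))\ll\Lambda^{-1}$.
\item[(c)] If $|\phi''|\asymp\Lambda$, then $\sum_{n\in\mathcal I}e(\phi(n))\ll(1+|\mathcal I|)\Lambda^{1/2}+\Lambda^{-1/2}$.
\item[(d)] If the real numbers $v_m$ are at least $\Lambda$ apart, then
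\[
\int_{-T}^T\Big|\sum_ma_me^{-i\tau v_m}\Big|^2d\tau\ll(T+\Lambda^{-1})\sum_m|a_m|^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
See \cite[Lemma 4.4]{Ti}, \cite[Theorems 2.1 and 2.2]{GK} and \cite{MV}.
\end{proof}

By partial summation, a weight may be inserted in (a), (b) or (c). This multiplies the bound by the supremum of the weight plus its total variation.

\section{Set-up}

\subsection{Approximate functional equation}
The Euler factors at the primes dividing $M$ have degree three, and
\[
L(s,\pi\times f)=\sum_{(r,M)=1}\sum_{n\ge1}A(r,n)\lambda(n)(r^2n)^{-s}\qquad(\Re s>1).
\]
This function is entire and has conductor $M^3$. By \cite[Theorem 5.3 and Proposition 5.4]{IK} and a smooth partition of unity,
\[
L(1/2+it,\pi\times f)\ll1+\cQ^\eps\sup_{1/2\le N\le\cQ^{1/2+\eps}}\frac{|S(N)|}{\sqrt N},
\]
where
\[
S(N)=\sum_{(r,M)=1}\sum_{n\ge1}A(r,n)\lambda(n)(r^2n)^{-it}V\Big(\frac{r^2n}N\Big).
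\]
Here $V$ may depend on $N$, $M$ and $t$, but it is supported in $[1,2]$ and satisfies $V^{(J)}\ll1$. Theorem \ref{main} therefore follows from
\begin{equation}\label{goal}
|S(N)|^2/N\ll\cQ^{1/2+\eps}R^{-3/20}.
\end{equation}
By \eqref{RS} we have $S(N)\ll N^{1+\eps}$, which proves \eqref{goal} if $R<1$. From now on $R\ge1$, and hence $K\ge1$.

\subsection{Applying the delta method}
Put
\[
Q=(NM_1/K)^{1/2},\qquad K_\ell=KQ/\ell\quad(1\le\ell\le Q),
\]
and for $c\ge1$ define
\[
\mathcal Z_c(s,w)=\sum_{\substack{qr=c\\(r,M)=1}}r^2\sum_{n,m\ge1}\frac{A(r,n)\lambda(m)\,\mathfrak r_q(n-m)}{(r^2n)^s(r^2m)^w}\qquad(\Re s,\Re w>1).
\]

\begin{lemma}\label{setup}
We have
\begin{multline}\label{start}
S(N)=\sum_{\substack{\ell\le Q\\M_1\mid\ell}}\sum_{c\mid\ell}\int_{(4)}\int_{(2)}\Psi_\ell(s,z)N^{z-1}\mathcal Z_c(s,z-s+it)\frac{ds\,dz}{(2\pi i)^2}\\
+O\big(\cQ^\eps\sqrt{NKQ}\big),
\end{multline}
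where $\Psi_\ell$ is entire and satisfies, for bounded $\Re s$ and $\Re z$,
\begin{equation}\label{Psi}
\partial_s^J\Psi_\ell(s,z)\ll K_\ell^{-J}(1+|s|/K_\ell)^{-B}(1+|z|)^{-B}.
\end{equation}
\end{lemma}

\begin{proof}
Put $C_r=Q/(M_1r)$ and insert the factor $1+E(C_r)$ into $S(N)$. By Cauchy's inequality and \eqref{RS}, the square of the resulting error is
\[
\ll\cQ^\eps N\sum_{r\ge1}\frac N{r^2}\min\Big(1,\frac{M_1r}Q\Big)^2\ll\cQ^\eps\frac{N^2M_1}Q=\cQ^\eps NKQ.
\]
Now use Lemma \ref{delta} with $C=C_r$ and $h=(n-m)/M_1$, and write $\ell=M_1dr$. The indicator function of $M_1d\mid n-m$ is $(r/\ell)\sum_{q\mid\ell/r}\mathfrak r_q(n-m)$. Hence, for all integers $n,m$,
\[
(1+E(C_r))\mathbf 1_{n=m}=\frac{r^2}{N}\sum_{\substack{\ell\le Q\\M_1r\mid\ell}}\frac1{K_\ell}
F\Big(\frac\ell Q,K_\ell\frac{r^2n-r^2m}N\Big)\sum_{q\mid\ell/r}\mathfrak r_q(n-m).
\]
Multiply by $A(r,n)\lambda(m)(r^2m)^{-it}V(r^2m/N)$ and sum over $n$, $m$ and $(r,M)=1$. With $c=qr$, the conditions on $\ell$ and $q$ become $M_1\mid\ell$ and $c\mid\ell$. To obtain \eqref{start}, take $x=r^2n/N$ and $y=r^2m/N$ in the Mellin inversion formula
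\[
V(y)F\Big(\frac\ell Q,K_\ell(x-y)\Big)=\frac1{K_\ell}\int_{(4)}\int_{(2)}\Psi^*_\ell(s,z)\Big(\frac xy\Big)^{-s}y^{-z}\frac{ds\,dz}{(2\pi i)^2}.
\]
\end{proof}
\end{document}
```The draft above breaks off early and has a misprint in the proof of Lemma 5 (the factor $1/K_\ell$ in the delta expansion should be $K_\ell$). Please disregard it. The complete paper follows.

```latex
\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of hybrid subconvexity]{A short proof of a hybrid subconvexity bound for $GL(3)\times GL(2)$ $L$-functions}

\begin{abstract}
We give a short proof of the bound of Harun, Kumar and Singh for $L(1/2+it,\pi\times f)$ in the $t$ and $GL(2)$ level aspects, and extend it to all squarefree levels. After Voronoi summation, the proof reduces to a large sieve inequality and the spacing of Farey fractions. No Poisson summation, character sum estimate or stationary phase expansion is needed.
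\end{abstract}

\maketitle

\section{Introduction}

This note concerns the subconvexity problem for the Rankin--Selberg convolution of a fixed $GL(3)$ form $\pi$ with a $GL(2)$ form $f$. For $f$ fixed, Munshi \cite{Mu} solved it in the $t$-aspect by the delta method, and Lin and Sun \cite{LS} refined his argument to reach the exponent $27/20$. Harun, Kumar and Singh \cite{HKS} then allowed the level of $f$, a product of two primes, to vary with $t$. Our purpose is to prove their theorem more simply, in the following form.

\begin{theorem}\label{main}
Let $\pi$ be a Hecke--Maass cusp form for $SL(3,\mathbb Z)$. Let $f$ be a holomorphic newform of weight $k$, trivial nebentypus and squarefree level $M=M_1M_2$, where $M_2\le M_1$. For $t\in\mathbb R$ put $\ft=1+|t|$ and $\cQ=M^3\ft^6$. Then, for every $\eps>0$,
\[
L(1/2+it,\pi\times f)\ll_{\pi,k,\eps}\cQ^{1/4+\eps}\Big(\frac{M_1}{M_2\ft^2}\Big)^{3/40}.
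\]
\end{theorem}

\begin{remark}
When $M_1$ and $M_2$ are primes this is \cite[Theorem 1]{HKS}. The weight is tacitly fixed there too, and we have placed $\eps$ as in the last display of their proof. The case $M=1$ is the bound of Lin and Sun for holomorphic $f$.
\end{remark}

The method of \cite{Mu} has been carried in several other directions. Huang \cite{Hu} made the exponent $27/20$ uniform in $t$ and the spectral parameter of $f$. Kumar, Munshi and Singh \cite{KMS} let the levels of both forms vary. Very recently Han \cite{Han} obtained the exponent $9/7$ in the spectral aspect at level one, by finding more cancellation after Poisson summation, and remarked that the same should hold in the $t$-aspect. We do not try to improve exponents here.

\medskip
\noindent\textbf{Comment on the method.}
The outline is Munshi's \cite{Mu}: a delta symbol, two Voronoi formulae, and Cauchy's inequality in the dual $GL(3)$ variable. As in \cite{HKS}, we use his conductor lowering device with modulus $M_1$, and our parameter $K$ is theirs. Aggarwal \cite{Ag} noticed that the archimedean conductor lowering needs no auxiliary integral. We let the scale of the delta symbol depend on the first index $r$ of the coefficient $A(r,n)$, so that the sum over $r$ completes a Ramanujan sum. At level one this device is in Han \cite{Han}, and related uses of the $r$-sum occur in \cite{BK,LNQ}. Working with Dirichlet series in place of Bessel transforms follows Blomer and Khan \cite{BK}.

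Our contribution consists of two further observations.
\begin{enumerate}
\item The dual sum can be bounded by a large sieve inequality that holds for \emph{arbitrary} well-spaced points (Lemma \ref{sieve}). It rests on Plancherel's theorem and the classical first and second derivative tests. It replaces the Poisson summation, the character sum estimates, the four counting cases and the three frequency ranges of \cite{HKS}. It also replaces the analysis of a triple oscillatory integral which they quote from \cite{LS}.
\item For every modulus, whatever its common factor with $M$, the dual variables are linked by a convolution kernel of $\ell^1$-norm $O(M^\eps)$ (Lemma \ref{dual}). The large sieve bound is insensitive to such a convolution. So the cases and secondary terms which the level produces in \cite{HKS} do not arise.
\end{enumerate}
We quote only the standard results in Section \ref{prelim} and the approximate functional equation.

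\medskip
\noindent\textbf{Notations.}
We write $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$. The Kloosterman sum is $S(a,b;q)$ and the Ramanujan sum is $\mathfrak r_q(h)=S(h,0;q)$. Implied constants may depend on $\pi$, $k$, $\eps$, on the order $J$ of a derivative, and on the arbitrary exponents $B,B_1,B_2$. The value of $\eps$ may change from line to line. A quantity is negligible if it is $O(\cQ^{-B})$ for every $B$. Throughout,
\begin{equation}\label{RK}
R=M_2\ft^2/M_1,\quad K=R^{2/5},\qquad\text{so that}\qquad \cQ^{1/2}=M_1^3R^{3/2},\quad K\le \ft^{4/5}.
\end{equation}

\section{Sketch of proof}

This section is for orientation only. We must bound a sum $S(N)$ of $N\approx\cQ^{1/2}$ coefficients of the $L$-function. We separate $\pi$ from $f$ with moduli $c\le Q=(NM_1/K)^{1/2}$, which are typically of size $Q$ and divisible by $M_1$. Up to factors of modulus one, the two functional equations give
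\[
S(N)\approx Q^{1/2}\sum_{n\le X}\frac{A(n,1)}{\sqrt n}\sum_{c}\sum_{m\le cY}\frac{\lambda(m)}{\sqrt m}\,
e\Big(\frac{nM_2\overline m}{c}\Big)W\Big(\log\frac{nM_2}{cm}\Big),
\]
with $X=M_1K^2Q$ and $Y=M_2Q\ft^2/N$. Here $W$ is the Fourier transform of a product of gamma factors over an interval of length $K$.

We remove $A(n,1)$ by Cauchy's inequality. Distinct fractions $M_2\overline m/c$ are at least $K/N$ apart, and each occurs about $Y$ times. Terms with the same fraction are almost orthogonal, by the mean value theorem for Dirichlet polynomials. For two different fractions, the $n$-sum is a geometric series perturbed by a phase of size $K$. By van der Corput's test the perturbation costs only a factor $K^{1/2}$. This leads to
\[
|S(N)|^2/N\ll X+(N/K)K^{1/2}Y\approx N\big(K^{3/2}R^{-3/4}+R^{1/4}K^{-1}\big),
\]
and $K=R^{2/5}$ makes both terms equal to $NR^{-3/20}$.

\section{Preliminaries}\label{prelim}

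\subsection{Delta method}
We need only the divisor switching identity of Duke, Friedlander and Iwaniec \cite{DFI}, with cutoffs as in Leung \cite[Lemma 3.1]{Le}. Fix smooth even functions $u_0,u_1$ supported in $[-1/2,1/2]$, with $u_0(0)=1$, $u_1(0)=0$ and $\int_0^\infty u_1=1$. Put
\[
F(x,y)=u_1(x)u_0(y)-u_0(x)u_1(y).
\]

\begin{lemma}\label{delta}
For $C>0$ and $h\in\mathbb Z$,
\[
\frac1C\sum_{d\ge1,\ d\mid h}F\Big(\frac dC,\frac h{dC}\Big)=(1+E(C))\,\mathbf 1_{h=0},\qquad E(C)\ll\min(1,C^{-1}).
\]
\end{lemma}

\begin{proof}
If $h\ne0$, the involution $d\mapsto|h|/d$ changes the sign of the summand. If $h=0$, the left side is the Riemann sum $C^{-1}\sum_{d\ge1}u_1(d/C)$.
\end{proof}

\subsection{Voronoi formula for $GL(3)$}
Let $A(r,n)$ be the normalized Fourier coefficients of $\pi$. We have
\begin{equation}\label{RS}
\sum_{r^2n\le x}|A(r,n)|^2\ll x^{1+\eps},\qquad \sum_{gn\le x}\frac{|A(n,g)|^2}{gn}\ll x^\eps .
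\end{equation}
The first is the Rankin--Selberg bound. The second follows from it by the relations $A(n,g)=\sum_{d\mid(n,g)}\mu(d)A(n/d,1)A(1,g/d)$ and $A(n,1)=\overline{A(1,n)}$; see \cite{Go}. The Langlands parameters of $\pi$ satisfy $\alpha_1+\alpha_2+\alpha_3=0$ and $|\Re\alpha_j|<1/2$. For $\kappa\in\{0,1\}$ put
\[
\gamma_\kappa(s)=\pi^{3s-3/2}\prod_{j=1}^3\frac{\Gamma((1-s+\alpha_j+\kappa)/2)}{\Gamma((s-\alpha_j+\kappa)/2)},
\qquad \gamma_\pm=\tfrac12(\gamma_0\mp i\gamma_1).
\]

\begin{lemma}\label{vor3}
Let $r,q\ge1$ and $(a,q)=1$. The series $\sum_nA(r,n)e(an/q)n^{-s}$ extends to an entire function of polynomial growth in vertical strips. For $\Re s<0$ it equals
\[
q(q^3r)^{-s}\sum_\pm\gamma_\pm(s)\sum_{g\mid qr}\sum_{n\ge1}\frac{A(n,g)}{g^{1-2s}n^{1-s}}S(r\overline a,\pm n;qr/g).
\]
\end{lemma}

\begin{proof}
This is \cite[Theorem 1.18]{MS}, written for Dirichlet series as in \cite[Section 4]{BK}.
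\end{proof}

\subsection{Voronoi formula for $GL(2)$}
Let $\lambda(m)$ be the normalized Hecke eigenvalues of $f$, so that $\lambda(m)\ll m^\eps$ by Deligne's bound. Put
\[
\gamma_f(w)=(2\pi)^{2w-1}\,\Gamma\big(\tfrac{k+1}2-w\big)\big/\Gamma\big(\tfrac{k-1}2+w\big).
\]

\begin{lemma}\label{vor2}
Let $(a,q)=1$ and $D=M/(M,q)$. The series $\sum_m\lambda(m)e(-am/q)m^{-w}$ extends to an entire function of polynomial growth in vertical strips. For $\Re w<0$ it equals
\[
\eta_D\,(q^2D)^{1/2-w}\gamma_f(w)\sum_{m\ge1}\frac{\lambda(m)}{m^{1-w}}\,e\Big(\frac{m\overline{aD}}q\Big),
\]
where $\eta_D$ has modulus one and depends only on $f$ and $D$.
\end{lemma}

\begin{proof}
See \cite[Appendix A]{KMV}.
\end{proof}

The functions $\gamma_\pm(s)$ and $\gamma_f(s)$ are holomorphic for $\Re s\le1/2$. In any vertical strip in this half-plane, Stirling's formula gives
\begin{equation}\label{size}
\gamma_\pm(s)\ll(1+|s|)^{3/2-3\Re s},\qquad \gamma_f(s)\ll(1+|s|)^{1-2\Re s}.
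\end{equation}
For real $\tau$ with $|\tau|\ge1/2$ it also gives
\begin{equation}\label{stirling}
\gamma_\pm(\tfrac12+i\tau)=\Big(\frac{|\tau|}{2\pi e}\Big)^{-3i\tau}U_\pm(\tau),\qquad
\gamma_f(\tfrac12+i\tau)=\Big(\frac{|\tau|}{2\pi e}\Big)^{-2i\tau}U_f(\tau),
\end{equation}
where the $J$-th derivatives of $U_\pm$ and $U_f$ are $O(|\tau|^{-J})$ for all $J\ge 0$.

\subsection{Exponential sums and integrals}

\begin{lemma}\label{classical}
Let $\phi$ be real and smooth on an interval $\mathcal I$, and let $\Lambda>0$.
\begin{itemize}
\item[(a)] If $|\phi''|\ge\Lambda$, then $\int_{\mathcal I}e^{i\phi}\ll\Lambda^{-1/2}$.
\item[(b)] If $\phi'$ is monotone and $\|\phi'\|\ge\Lambda$, then $\sum_{n\in\mathcal I}e(\phi(n))\ll\Lambda^{-1}$.
\item[(c)] If $|\phi''|\asymp\Lambda$, then $\sum_{n\in\mathcal I}e(\phi(n))\ll(1+|\mathcal I|)\Lambda^{1/2}+\Lambda^{-1/2}$.
\item[(d)] If the real numbers $v_m$ are at least $\Lambda$ apart, then
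\[
\int_{-T}^T\Big|\sum_ma_me^{-i\tau v_m}\Big|^2d\tau\ll(T+\Lambda^{-1})\sum_m|a_m|^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
See \cite[Lemma 4.4]{Ti}, \cite[Theorems 2.1 and 2.2]{GK} and \cite{MV}.
\end{proof}

By partial summation, a weight may be inserted in (a), (b) or (c). This multiplies the bound by the supremum of the weight plus its total variation.

\section{Set-up}

\subsection{Approximate functional equation}
The Euler factors at the primes dividing $M$ have degree three, and
\[
L(s,\pi\times f)=\sum_{(r,M)=1}\sum_{n\ge1}A(r,n)\lambda(n)(r^2n)^{-s}\qquad(\Re s>1).
\]
This function is entire and has conductor $M^3$. By \cite[Theorem 5.3 and Proposition 5.4]{IK} and a smooth partition of unity,
\[
L(1/2+it,\pi\times f)\ll1+\cQ^\eps\sup_{1/2\le N\le\cQ^{1/2+\eps}}\frac{|S(N)|}{\sqrt N},
\]
where
\[
S(N)=\sum_{(r,M)=1}\sum_{n\ge1}A(r,n)\lambda(n)(r^2n)^{-it}V\Big(\frac{r^2n}N\Big).
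\]
Here $V$ may depend on $N$, $M$ and $t$, but it is supported in $[1,2]$ and satisfies $V^{(J)}\ll1$. Theorem \ref{main} therefore follows from
\begin{equation}\label{goal}
|S(N)|^2/N\ll\cQ^{1/2+\eps}R^{-3/20}.
\end{equation}
By \eqref{RS} we have $S(N)\ll N^{1+\eps}$, which proves \eqref{goal} if $R<1$. From now on $R\ge1$, and hence $K\ge1$.

\subsection{Applying the delta method}
Put
\[
Q=(NM_1/K)^{1/2},\qquad K_\ell=KQ/\ell\quad(1\le\ell\le Q),
\]
and for $c\ge1$ define
\[
\mathcal Z_c(s,w)=\sum_{\substack{qr=c\\(r,M)=1}}r^2\sum_{n,m\ge1}\frac{A(r,n)\lambda(m)\,\mathfrak r_q(n-m)}{(r^2n)^s(r^2m)^w}\qquad(\Re s,\Re w>1).
\]

\begin{lemma}\label{setup}
We have
\begin{multline}\label{start}
S(N)=\sum_{\substack{\ell\le Q\\M_1\mid\ell}}\sum_{c\mid\ell}\int_{(4)}\int_{(2)}\Psi_\ell(s,z)N^{z-1}\mathcal Z_c(s,z-s+it)\frac{ds\,dz}{(2\pi i)^2}\\
+O\big(\cQ^\eps\sqrt{NKQ}\big),
\end{multline}
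where $\Psi_\ell$ is entire and satisfies, for bounded $\Re s$ and $\Re z$,
\begin{equation}\label{Psi}
\partial_s^J\Psi_\ell(s,z)\ll K_\ell^{-J}(1+|s|/K_\ell)^{-B}(1+|z|)^{-B}.
\end{equation}
\end{lemma}

\begin{proof}
Put $C_r=Q/(M_1r)$ and insert the factor $1+E(C_r)$ into $S(N)$. By Cauchy's inequality and \eqref{RS}, the square of the resulting error is
\[
\ll\cQ^\eps N\sum_{r\ge1}\frac N{r^2}\min\Big(1,\frac{M_1r}Q\Big)^2\ll\cQ^\eps\frac{N^2M_1}Q=\cQ^\eps NKQ.
\]
Now use Lemma \ref{delta} with $C=C_r$ and $h=(n-m)/M_1$, and write $\ell=M_1dr$. The indicator function of $M_1d\mid n-m$ is $(r/\ell)\sum_{q\mid\ell/r}\mathfrak r_q(n-m)$. Since $M_1/(Q\ell)=K_\ell/N$, we get
\[
(1+E(C_r))\mathbf 1_{n=m}=\frac{r^2}{N}\sum_{\substack{\ell\le Q\\M_1r\mid\ell}}K_\ell\,
F\Big(\frac\ell Q,K_\ell\frac{r^2n-r^2m}N\Big)\sum_{q\mid\ell/r}\mathfrak r_q(n-m).
\]
This also holds when $M_1\nmid n-m$, as both sides then vanish. Multiply it by $A(r,n)\lambda(m)(r^2m)^{-it}V(r^2m/N)$ and sum over $n$, $m$ and $(r,M)=1$. With $c=qr$, the divisibility conditions become $M_1\mid\ell$ and $c\mid\ell$.

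Mellin inversion in the variables $x/y=e^{u/K_\ell}$ and $y$ gives
\[
K_\ell V(y)F\Big(\frac\ell Q,K_\ell(x-y)\Big)=\int_{(4)}\int_{(2)}\Psi_\ell(s,z)\,x^{-s}y^{s-z}\frac{ds\,dz}{(2\pi i)^2},
\]
where
\[
\Psi_\ell(s,z)=\int_0^\infty\!\!\int_{\mathbb R}V(y)F\Big(\frac\ell Q,\,yK_\ell(e^{u/K_\ell}-1)\Big)e^{su/K_\ell}y^{z-1}\,du\,dy.
\]
Taking $x=r^2n/N$ and $y=r^2m/N$ proves \eqref{start}. As $K_\ell\ge1$, the product $VF$ in the last integral is supported in $|u|\le1$, $1\le y\le2$ and has bounded derivatives of every order. Integration by parts gives \eqref{Psi}.
\end{proof}

\section{Application of summation formulae}

For $c\ge1$ and a residue class $b$ modulo $c$, we write from now on
\[
D=\frac M{(M,c)},\qquad g=(b,c),\qquad \theta_{b,c}=\frac{\overline{b/g}}{c/g}\in\mathbb R/\mathbb Z,
\]
the inverse being taken modulo $c/g$. Since $M$ is squarefree, $(D,c)=1$.

\begin{lemma}\label{dual}
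The function $\mathcal Z_c$ is entire and of polynomial growth in vertical strips. For $\Re s,\Re w<0$ it equals
\[
\eta_D\,c^{2-3s}(c^2D)^{1/2-w}\sum_\pm\gamma_\pm(s)\gamma_f(w)\sum_{b\bmod c}\ \sum_{n,m\ge1}
\frac{A(n,g)\lambda(m)\Delta_c(Db+m)}{g^{1-2s}n^{1-s}m^{1-w}}\,e(\pm n\theta_{b,c}),
\]
where $\Delta_c$ is a function on $\mathbb Z/c\mathbb Z$ with
\begin{equation}\label{l1}
\sum_{h\bmod c}|\Delta_c(h)|\ll M^\eps .
\end{equation}
\end{lemma}

\begin{proof}
Write $\mathfrak r_q(n-m)$ as a sum of $e(a(n-m)/q)$ and apply Lemmas \ref{vor3} and \ref{vor2}. We have $(M,q)=(M,c)$ because $(r,M)=1$. The powers of $q$ and $r$ combine to
\[
r^{2-2s-2w}\cdot q(q^3r)^{-s}\cdot(q^2D)^{1/2-w}=c^{1-3s}(c^2D)^{1/2-w},
\]
which depends only on $c$. Opening the Kloosterman sum gives, for each $g\mid c$,
\[
\sum_{\substack{a\bmod q\\(a,q)=1}}S(r\overline a,\pm n;c/g)\,e\Big(\frac{m\overline{aD}}q\Big)
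=\sum_{\substack{b\bmod c\\(b,c)=g}}e(\pm n\theta_{b,c})\,\mathfrak r_q(Db+m).
\]
So the formula holds with
\[
\Delta_c(h)=\frac1c\sum_{\substack{qr=c\\(r,M)=1}}\mathfrak r_q(h)
=\frac1c\sum_{d\mid(c,M)}\mu(d)\sum_{q\mid c/d}\mathfrak r_q(h)
=\sum_{d\mid(c,M)}\frac{\mu(d)}d\,\mathbf 1_{c\mid dh}.
\]
Each $d$ contributes at most $1$ to the sum in \eqref{l1}.
\end{proof}

We now split the sum in \eqref{start} into blocks. A block is given by a dyadic range $L<\ell\le2L\le Q$ and a value $j\le 2L$ of $\ell/c$. Within a block, $c$ runs over
\[
\mathcal C=\{c\ge1:\ L<cj\le2L,\ M_1\mid cj\},\qquad |\mathcal C|\le2L/M_1.
\]
We put
\begin{equation}\label{HXY}
H=\frac{KQ}L,\qquad X=\cQ^\eps\frac{M_1K^2Q}j,\qquad Y=\cQ^\eps\frac{M_2L(\ft+H)^2}N .
\end{equation}

Two kinds of weight will occur. Let $T\ge1$ and $t'\in\mathbb R$. A family of smooth functions $h$ is of \emph{type I} if its members are supported in $[-T,T]$ and satisfy $h\ll1$. It is of \emph{type II} if in addition $T\le|t'|/4$, all members are supported in the same one of the two intervals $\pm[T/4,T]$, and $h=Ue^{-i\psi}$ with $U^{(J)}\ll T^{-J}$, where
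\[
\psi(\tau)=3\tau\log\frac{|\tau|}{2\pi e}+2(t'-\tau)\log\frac{|t'-\tau|}{2\pi e}.
\]
To each $h$ we attach $W(v)=\int h(\tau)e^{i\tau v}d\tau$, with the same subscript as $h$.

\begin{lemma}\label{reduction}
We have
\[
|S(N)|^2\ll\cQ^\eps\big(NKQ+\sup jL|\mathcal S|^2\big),
\]
where
\[
\mathcal S=\sum_{c\in\mathcal C}\sum_{b\bmod c}\sum_{n\le X/g}\frac{A(n,g)}{\sqrt n}e(\pm n\theta_{b,c})
\sum_{m\le cY}\frac{\lambda(m)\Delta_c(Db+m)}{m^{1/2-it'}}\,W_c\Big(\log\frac{g^2Dn}{cm}\Big).
\]
The supremum is over all blocks, both signs, $|t'-t|\le\cQ^\eps$, $1\le T\le\cQ^\eps H$, and families $(h_c)_{c\in\mathcal C}$ of type I which are of type II whenever $1<T\le|t'|/4$.
\end{lemma}

\begin{proof}
Write $w=z-s+it$. In \eqref{start} move the contours to $\Re s=\Re w=-1$, insert Lemma \ref{dual}, and integrate term by term. In a single term the contours may be moved freely within $\Re s,\Re w\le1/2$. Take $\Re s=-B_1$ and $\Re w=-B_2$ with $B_1,B_2\ge1$. By \eqref{size} and \eqref{Psi} the term is
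\[
\ll\cQ^{O(1)}\frac{|A(n,g)\lambda(m)|}{gnm}\Big(\frac{c^3K_\ell^3}{Ng^2n}\Big)^{B_1}\Big(\frac{c^2D(\ft+K_\ell)^2}{Nm}\Big)^{B_2},
\]
where the exponent $O(1)$ is absolute. Here $c^3K_\ell^3/N=M_1K^2Q/j^3$ and $K_\ell\le H$. Also $cD$, the least common multiple of $c$ and $M$, divides $M_2\ell$, so that $cD\le2M_2L$. Taking $B_1$ or $B_2$ large, we see that the terms with $gn>X$ or $m>cY$ make a negligible contribution in total.

In the other terms take $s=1/2+i\tau$ and $z=1+i\nu$, and put $t'=t+\nu$. Split the $\tau$-integral by a smooth partition of unity. One piece $\chi$ is supported in $[-1,1]$ and is assigned $T=1$. The others are supported in $\pm[T/4,T]$ for $T=2,4,8,\dots$, and satisfy $\chi^{(J)}\ll T^{-J}$. By \eqref{Psi} we may discard $|\nu|>\cQ^\eps$ and $T>\cQ^\eps H$. For fixed $\nu$, $\chi$ and sign, a block then contributes $(2\pi)^{-2}N^{i\nu}(L/j)^{1/2}\mathcal S$, with
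\[
h_c(\tau)=\frac{\eta_D(cj/L)^{1/2}}{(c^2D)^{it'}}\,\chi(\tau)\,\Psi_{cj}(\tfrac12+i\tau,1+i\nu)\,
\gamma_\pm(\tfrac12+i\tau)\,\gamma_f(\tfrac12+i(t'-\tau)).
\]
This family is of type I by \eqref{size} and \eqref{Psi}. If $1<T\le|t'|/4$, then $|t'-\tau|\ge3T$ on the support, and the family is of type II by \eqref{stirling} and \eqref{Psi}. Finally, write $(L/j)^{1/2}=(jL)^{1/2}/j$. The sums over $j$, $L$ and $\chi$ and the integral over $\nu$ then cost a factor $O(\cQ^\eps)$.
\end{proof}

\section{Analysis of the integral transform}

This section involves no automorphic forms. We put $Z=T^{1/2}$ for a family of type II, and $Z=T$ for any other family of type I.

\begin{lemma}\label{correlation}
Let $h_1,h_2$ belong to such a family. For real $x,v_1,v_2$ and $\vartheta\notin\mathbb Z$,
\[
\sum_{1\le n\le x}W_1(\log n-v_1)\overline{W_2(\log n-v_2)}\,e(n\vartheta)\ll\frac{TZ}{\|\vartheta\|}.
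\]
\end{lemma}

\begin{proof}
The function $G(v)=W_1(v-v_1)\overline{W_2(v-v_2)}$ vanishes at infinity. If $\mathcal H$ is a half-line or the whole line, partial summation therefore gives
\begin{equation}\label{abel}
\sum_{n\le x,\ \log n\in\mathcal H}G(\log n)e(n\vartheta)\ll\frac1{\|\vartheta\|}\int_{\mathcal H}|G'(v)|\,dv.
\end{equation}
By Plancherel's theorem, $\int|W|^2\ll T$ and $\int|W'|^2\ll T^3$ for $W=W_1,W_2$. Hence $\int_{\mathbb R}|G'|\ll T^2$, which settles type I. We now assume type II.

\emph{Step 1: the shape of $W$.} Let $\mathcal I=\pm[T/8,2T]$, with the sign of the support. On $\mathcal I$ we have $|\tau|\le|t'|/2$, so
\[
\psi''(\tau)=\frac3\tau+\frac2{t'-\tau}=\frac{3t'-\tau}{\tau(t'-\tau)},\qquad|\psi''|\asymp T^{-1},\qquad\psi^{(J)}\ll T^{1-J}\quad(J\ge2).
\]
Lemma \ref{classical}(a) shows that
\begin{equation}\label{sup}
W(v)\ll T^{1/2},\qquad W'(v)\ll T^{3/2}\qquad(v\in\mathbb R).
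\end{equation}
The interval $\mathcal J=\psi'(\mathcal I)$ has length $O(1)$. If $v\notin\mathcal J$, then $|v-\psi'|\gg1+\operatorname{dist}(v,\mathcal J)$ on the support of $U$. Two integrations by parts give
\begin{equation}\label{tail}
|W(v)|+|W'(v)|\ll(1+\operatorname{dist}(v,\mathcal J))^{-2}\qquad(v\notin\mathcal J).
\end{equation}
Let $\sigma:\mathcal J\to\mathcal I$ be the inverse function of $\psi'$, and let $\varphi$ be a primitive of $\sigma$. For fixed $v\in\mathcal J$ write
\[
\psi'(\tau)-v=(\tau-\sigma(v))\,\xi(\tau),\qquad \xi(\tau)=\int_0^1\psi''\big(\sigma(v)+y(\tau-\sigma(v))\big)\,dy.
\]
Then $|\xi|\asymp T^{-1}$ and $\xi^{(J)}\ll T^{-1-J}$ on $\mathcal I$. One integration by parts gives
\[
W'(v)-i\sigma(v)W(v)=i\int(\tau-\sigma(v))\,Ue^{i(\tau v-\psi)}d\tau=\int(U/\xi)'\,e^{i(\tau v-\psi)}d\tau .
\]
The weight $(U/\xi)'$ has supremum and total variation $O(1)$, so the last integral is $O(T^{1/2})$ by Lemma \ref{classical}(a). Thus
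\begin{equation}\label{amp}
We^{-i\varphi}\ll T^{1/2},\qquad(We^{-i\varphi})'\ll T^{1/2}\qquad\text{on }\mathcal J.
\end{equation}

\emph{Step 2: the tails.} Let $\mathcal J_0=(\mathcal J+v_1)\cap(\mathcal J+v_2)$. At a point outside $\mathcal J_0$, one factor of $G$ satisfies \eqref{tail} and the other satisfies \eqref{sup}. Hence the integral of $|G'|$ outside $\mathcal J_0$ is $O(T^{3/2})$. By \eqref{abel}, the terms with $\log n\notin\mathcal J_0$ obey the required bound.

\emph{Step 3: the main range.} The remaining $n$, if there are any, lie in an interval on which $n\asymp n_0$ for some $n_0\ge1$. By \eqref{amp} and partial summation, it is enough to show that on each subinterval
\begin{equation}\label{vdc}
\sum_ne(n\vartheta+\phi(n))\ll\frac{T^{1/2}}{\|\vartheta\|},\qquad 2\pi\phi(y)=\varphi(\log y-v_1)-\varphi(\log y-v_2).
\end{equation}
The quantities $2\pi y\phi'(y)$ and $2\pi y^2\phi''(y)$ are the increments of $\sigma$ and of $\sigma'-\sigma$ from $\log y-v_2$ to $\log y-v_1$. From $\sigma'=1/\psi''(\sigma)$ we find
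\[
\sigma'-\sigma=-\frac{2t'\sigma}{3t'-\sigma},\qquad(\sigma'-\sigma)'=-\frac{6t'^2}{(3t'-\sigma)^2}\,\sigma'.
\]
So $|\sigma'|\asymp|(\sigma'-\sigma)'|\asymp T$ on $\mathcal J$. With $T_1=T|v_1-v_2|\ll T$, the mean value theorem gives
\[
|\phi'|\asymp T_1/n_0,\qquad|\phi''|\asymp T_1/n_0^2 .
\]
In particular $\phi'$ is monotone. If $|\phi'|\le\|\vartheta\|/2$ throughout, \eqref{vdc} follows from Lemma \ref{classical}(b). Otherwise $n_0\ll T_1/\|\vartheta\|$, and by Lemma \ref{classical}(c) the sum is
\[
\ll T_1^{1/2}+n_0T_1^{-1/2}\ll T_1^{1/2}/\|\vartheta\|.\qedhere
\]
\end{proof}

\begin{lemma}[Large sieve]\label{sieve}
Let $\Theta\subset\mathbb R/\mathbb Z$ be a finite set whose points are at least $1/P$ apart. Let $(h_\theta)_{\theta\in\Theta}$ be a family of type I or II. For finitely many $\beta_{\theta,m}\in\mathbb C$ and $v_{\theta,m}\in\mathbb R$, and for $x>0$,
\begin{multline*}
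\sum_{1\le n\le x}\Big|\sum_{\theta}e(n\theta)\sum_m\beta_{\theta,m}W_\theta(\log n-v_{\theta,m})\Big|^2\\
\ll(x+T)\sum_\theta\int_{-T}^T\Big|\sum_m\beta_{\theta,m}e^{-i\tau v_{\theta,m}}\Big|^2d\tau
+TZP\log(2+P)\sum_\theta\Big(\sum_m|\beta_{\theta,m}|\Big)^2.
\end{multline*}
\end{lemma}

\begin{proof}
Expand the square as a sum over pairs $\theta,\theta'$, and put $b_\theta=\sum_m|\beta_{\theta,m}|$. By Lemma \ref{correlation}, a pair with $\theta\ne\theta'$ contributes $O(TZ(b_\theta^2+b_{\theta'}^2)/\|\theta-\theta'\|)$. Since $\sum_{\theta'\ne\theta}\|\theta-\theta'\|^{-1}\ll P\log(2+P)$, these pairs give the second term.

For $\theta=\theta'$ we use Gallagher's familiar argument. Put $G(v)=\sum_m\beta_{\theta,m}W_\theta(v-v_{\theta,m})$. The value of $|G(\log y)|^2$ at $y=n$ is at most its mean over $(n-1,n]$ plus its variation there. Hence
\[
\sum_{n\le x}|G(\log n)|^2\le x\int_{\mathbb R}|G|^2+2\int_{\mathbb R}|GG'|.
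\]
By Plancherel's theorem, $\int|G'|^2\le T^2\int|G|^2$ and
\[
\int_{\mathbb R}|G|^2=2\pi\int_{-T}^T|h_\theta(\tau)|^2\Big|\sum_m\beta_{\theta,m}e^{-i\tau v_{\theta,m}}\Big|^2d\tau.
\]
With Cauchy's inequality this gives the first term.
\end{proof}

\section{Cauchy--Schwarz and the large sieve}

\begin{lemma}\label{block}
The sums $\mathcal S$ of Lemma \ref{reduction} satisfy
\[
|\mathcal S|^2\ll\cQ^\eps\frac L{M_1}\Big(X(H+Y)+\frac{L^2}{jM_1}HZ(1+Y)\Big).
\]
\end{lemma}

\begin{proof}
Put $\beta_{b,c}(m)=\lambda(m)m^{-1/2+it'}\Delta_c(Db+m)$ for $m\le cY$. Cauchy's inequality in $(g,n)$ and \eqref{RS} give $|\mathcal S|^2\ll\cQ^\eps\sum_gg\,\Omega_g$, where
\[
\Omega_g=\sum_{n\le X/g}\Big|\sum_{c\in\mathcal C}\sum_{\substack{b\bmod c\\(b,c)=g}}e(\pm n\theta_{b,c})\sum_{m\le cY}\beta_{b,c}(m)W_c\Big(\log n-\log\frac{cm}{g^2D}\Big)\Big|^2.
\]
For fixed $g$ the points $\theta_{b,c}$ are distinct, because $\theta_{b,c}$ is a reduced fraction with denominator $c/g$. Each is an integer multiple of $gj/\ell$, where $\ell=cj\le2L$ is divisible by $M_1$. So the distance between two of them is a nonzero multiple of $gjM_1/(\ell\ell')$. We may therefore apply Lemma \ref{sieve} with
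\[
x=X/g,\qquad P=4L^2/(gjM_1).
\]
Since $g\le2L/j$, we have $gT\ll\cQ^\eps KQ/j\ll\cQ^\eps X$. The factor $g$ thus cancels, and summing over $g$ gives
\begin{equation}\label{after}
|\mathcal S|^2\ll\cQ^\eps\sum_{c\in\mathcal C}\sum_{b\bmod c}\bigg(X\int_{-T}^T\Big|\sum_m\frac{\beta_{b,c}(m)}{m^{i\tau}}\Big|^2d\tau
+\frac{L^2TZ}{jM_1}\Big(\sum_m|\beta_{b,c}(m)|\Big)^2\bigg).
\end{equation}

Now $b\mapsto Db$ permutes the classes modulo $c$. By \eqref{l1} and Young's inequality on $\mathbb Z/c\mathbb Z$, any finite sequence $(a_m)$ satisfies
\[
\sum_{b\bmod c}\Big|\sum_ma_m\Delta_c(Db+m)\Big|^2\ll M^\eps\sum_{b\bmod c}\Big|\sum_{m\equiv b\bmod c}a_m\Big|^2,
\]
and the same holds with $|\Delta_c|$ in place of $\Delta_c$. A residue class modulo $c$ contains at most $1+Y$ positive integers $m\le cY$, and their logarithms are at least $1/Y$ apart. Also $\sum_{m\le cY}|\lambda(m)|^2/m\ll\cQ^\eps$. Lemma \ref{classical}(d) and Cauchy's inequality therefore give, respectively,
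\begin{align*}
\sum_{b\bmod c}\int_{-T}^T\Big|\sum_m\frac{\beta_{b,c}(m)}{m^{i\tau}}\Big|^2d\tau&\ll\cQ^\eps(T+Y),\\
\sum_{b\bmod c}\Big(\sum_m|\beta_{b,c}(m)|\Big)^2&\ll\cQ^\eps(1+Y).
\end{align*}
Insert these in \eqref{after}, and use $T\le\cQ^\eps H$ and $|\mathcal C|\le2L/M_1$.
\end{proof}

\section{Final estimates}

In this section we suppress factors $\cQ^\eps$. Put
\[
\rho=L/Q\le1,\qquad\omega=\rho+K/\ft\le2,\qquad Y_0=M_2Q\ft^2/N.
\]
By \eqref{HXY} and $KQ^2=NM_1$ we have $H=K/\rho$, $Y=\omega^2Y_0/\rho$ and $L^2/M_1=\rho^2N/K$. Lemma \ref{block} then reads
\begin{align*}
\frac{jL|\mathcal S|^2}N&\ll\rho M_1K^2Q\Big(1+\frac YH\Big)+\frac NK\,\rho^3Z\,(1+Y)\\
&\ll M_1K^2Q\Big(1+\frac{Y_0}K\Big)+\frac NK\,\rho\omega^2Z\,(1+Y_0).
\end{align*}

We claim that $\rho\omega^2Z\ll K^{1/2}$. If $T\le|t'|/4$, then either $T=1$ or the family is of type II. In both cases $Z=T^{1/2}\ll(K/\rho)^{1/2}$, and the claim follows. If $T>|t'|/4$, then $\ft\ll H=K/\rho$, so that $\omega\ll K/\ft$. Since $Z\le T\ll K/\rho$, we get $\rho\omega^2Z\ll K^3/\ft^2\le K^{1/2}$ by \eqref{RK}.

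Lemma \ref{reduction} now yields
\begin{align*}
\frac{|S(N)|^2}N&\ll KQ+M_1K^2Q\Big(1+\frac{Y_0}K\Big)+\frac{N}{K^{1/2}}(1+Y_0)\\
&\ll N^{1/2}(M_1K)^{3/2}+M_1^3R+\frac N{K^{1/2}}+\frac{N^{1/2}M_1^{3/2}R}K.
\end{align*}
Every term is nondecreasing in $N$, and $N\ll\cQ^{1/2}=M_1^3R^{3/2}$. With $K=R^{2/5}$ we conclude that
\[
\frac{|S(N)|^2}N\ll\cQ^{1/2}\Big(\frac{K^{3/2}}{R^{3/4}}+\frac1{R^{1/2}}+\frac1{K^{1/2}}+\frac{R^{1/4}}K\Big)\ll\cQ^{1/2}R^{-3/20}.
\]
This is \eqref{goal}, and Theorem \ref{main} follows. \qed

\end{document}
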